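\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ricci solitons with integral curvature decay]{A first order proof of the classification of expanding and steady Ricci solitons with integral curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Catino, Mastrolia and Monticelli on nonnegatively curved gradient expanding and steady Ricci solitons whose scalar curvature decays in an integral sense. When the sectional curvature is nonnegative, one application of the divergence theorem settles the expanding case. In the steady case the same computation, which is due there to Munteanu, Sung and Wang, is completed by a pointwise splitting argument. Neither proof uses second derivatives of the curvature or a maximum principle. Three dimensional expanders with nonnegative Ricci curvature are treated with the Gauss--Bonnet theorem.
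\end{abstract}

\maketitle

\section{Introduction and main results}

A connected Riemannian manifold $(M^n,g)$ is called a gradient Ricci soliton if
\begin{equation}\label{sol}
\Ric+\nabla^2f=\lambda g
\end{equation}
for a smooth function $f$ and a constant $\lambda$. It is steady if $\lambda=0$ and expanding if $\lambda<0$. Such metrics move self-similarly under the Ricci flow, and they model its singularities and its long time behavior.

In dimension two, a complete gradient steady soliton with positive curvature is, up to scaling, Hamilton's cigar $\Sigma^2$, see \cite{HamSurf,BM}. In higher dimensions one also has the products $\erre^{n-2}\times\Sigma^2$ and the rotationally symmetric soliton of Bryant \cite{Bryant}. The basic expander is the Gaussian soliton, namely flat $\erre^n$ with $f=\frac{\lambda}{2}|x|^2$, and there are positively curved expanders asymptotic to cones \cite{Bryant,Chodosh}.

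Deruelle \cite{Der} classified the steady solitons with nonnegative sectional curvature and integrable scalar curvature $R$. Catino, Mastrolia and Monticelli \cite{CMM} weakened the integrability assumption and also treated expanders. The purpose of this note is to give simpler proofs of their four theorems, which we now state. We fix $o\in M$ and write $B_r=B_r(o)$ and $A_r=B_{2r}\setminus B_r$.

\begin{theorem}\label{exp}
A complete gradient expanding Ricci soliton $(M^n,g)$, $n\geq3$, with nonnegative sectional curvature and $R\in L^1(M)$ is the Gaussian soliton $\erre^n$.
\end{theorem}

\begin{theorem}\label{steady}
If a complete gradient steady Ricci soliton $(M^n,g)$, $n\geq3$, has nonnegative sectional curvature and satisfies
\begin{equation}\label{decay}
\liminf_{r\to+\infty}\,\frac1r\int_{B_r}R=0,
\end{equation}
then its universal cover is isometric to $\erre^n$ or to $\erre^{n-2}\times\Sigma^2$.
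\end{theorem}

For $n=3$ the sign conditions can be relaxed.

\begin{theorem}\label{exp3}
A complete gradient expanding Ricci soliton $(M^3,g)$ with nonnegative Ricci curvature and $R\in L^1(M)$ is the Gaussian soliton $\erre^3$.
\end{theorem}

\begin{theorem}\label{steady3}
If a complete gradient steady Ricci soliton $(M^3,g)$ satisfies \eqref{decay}, then its universal cover is isometric to $\erre^3$ or to $\erre\times\Sigma^2$.
\end{theorem}

\begin{rem}
As in \cite{CMM}, our proofs of Theorems \ref{exp} and \ref{exp3} need only $\liminf_{r\to+\infty}\int_{A_r}R=0$. They also show that integrability can be replaced by
\[
\liminf_{r\to+\infty}\,r^{2-n}\int_{B_r}R=0,
\]
which is the optimal rate; see Remark \ref{rate}.
\end{rem}

We also recover the consequence for volume growth obtained in \cite{CMM}.

\begin{cor}\label{vol}
Let $(M^n,g)$, $n\geq 3$, be a complete gradient steady Ricci soliton with $\Vol(B_r)=o(r^2)$. If $n\geq4$, assume that the sectional curvature is nonnegative. Then $M$ is flat or a quotient of $\erre^{n-2}\times\Sigma^2$.
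\end{cor}

The proofs in \cite{CMM} rest on a Weitzenb\"ock formula for $e^{-f}E$, where
\[
E=\Ric-\tfrac12R\,g
\]
is the Einstein tensor. They also require sharp cubic curvature inequalities, the analyticity of solitons and, in the steady case, an integral estimate for $\nabla\Ric$. We use instead the formula
\begin{equation}\label{main}
2\diver\big(E(\nabla f)\big)=R^2-2|\Ric|^2-(n-2)\lambda R .
\end{equation}

For $\lambda=0$, the integrated form of \eqref{main} and the resulting equality $R^2=2|\Ric|^2$ are due to Munteanu, Sung and Wang \cite[Proposition 5.4]{MSW}. See also Chan \cite{ChanK}, who carries out their argument under \eqref{decay} for K\"ahler solitons. Theirs is the shortest earlier proof of Theorem \ref{steady} known to us, and we claim no novelty for this step. Our contribution consists of the following three points.

First, the term containing $\lambda$ in \eqref{main} has a favorable sign on expanders. This proves Theorem \ref{exp} at once, with no equality case to analyze. We have not found this argument in the literature.

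Second, we simplify the rigidity step in the steady case. In \cite{Der,CMM,MSW} the splitting comes from the second order equation satisfied by $\Ric$, through Hamilton's strong maximum principle for tensors \cite{Ham4} or its elliptic counterpart \cite{PW}. In \cite{ChanK} it comes from the complex structure and a further integration by parts. Here it follows pointwise from the Ricci identity for $\nabla f$. The positivity of $R$ is also obtained without the maximum principle.

Third, we prove Theorem \ref{exp3} by applying the Gauss--Bonnet theorem to the level sets of $f$. This is a familiar way to relate $\int_{B_r}R$ to the asymptotic volume ratio of a three-manifold; see Xu \cite{Xu}, Chen, Xu and Zhang \cite{CXZ}, Hu \cite{Hu}, and Chan, Lee and Li \cite{CLL} for much more general results of this kind. On an expander the level sets are smooth convex spheres, so the computation is elementary and none of those results is needed. A related gap theorem, under pointwise decay but with no sign condition, was proved by Chan \cite{ChanE} with the positive mass theorem.

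In Section \ref{SecDiv} we prove and integrate \eqref{main}. Section \ref{SecExp} deals with expanders and Section \ref{SecSteady} with steady solitons. Two classical facts of linear algebra are proved in the Appendix.

\section{A divergence formula for the Einstein tensor}\label{SecDiv}

We identify symmetric $2$-tensors with endomorphisms. We use the standard identities of a gradient Ricci soliton \cite{HamSing},
\begin{equation}\label{ham}
\nabla R=2\Ric(\nabla f),\qquad R+|\nabla f|^2-2\lambda f=c_0,
\end{equation}
where $c_0$ is a constant.

\begin{proposition}\label{prop}
Let $(M^n,g)$ be a complete gradient Ricci soliton with $\lambda\leq0$ and nonnegative sectional curvature. Then there is a constant $c$ such that
\begin{equation}\label{grad}
|\nabla f|\leq|\lambda|\,d(o,\cdot)+c
\end{equation}
and, for every $r>0$,
\begin{equation}\label{est}
\int_{B_r}\Big[\big(R^2-2|\Ric|^2\big)+(n-2)|\lambda|R\Big]\leq\Big(2|\lambda|+\frac cr\Big)\int_{A_r}R .
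\end{equation}
Both summands in the square bracket are nonnegative.
\end{proposition}

\begin{proof}
Since $R\geq0$, \eqref{ham} gives $|\nabla f|\leq h:=(2\lambda f+c_0+1)^{1/2}$. Then $|\nabla h|=|\lambda||\nabla f|/h\leq|\lambda|$, so \eqref{grad} holds with $c=h(o)$.

By the contracted Bianchi identity $\diver E=0$. Hence
\[
2\diver\big(E(\nabla f)\big)=2\langle E,\nabla^2f\rangle=\langle2\Ric-Rg,\ \lambda g-\Ric\rangle=R^2-2|\Ric|^2-(n-2)\lambda R,
\]
which is \eqref{main}. By Lemma \ref{alg}(i), the eigenvalues $\mu_i$ of $\Ric$ lie in $[0,R/2]$. Therefore
\begin{equation}\label{sign}
R^2-2|\Ric|^2=\sum_i\mu_i(R-2\mu_i)\geq0,\qquad 2|E(\nabla f)|\leq R\,|\nabla f| .
\end{equation}
Let $\varphi$ be the Lipschitz function equal to $1$ on $B_r$, to $2-d(o,\cdot)/r$ on $A_r$, and to $0$ elsewhere. The left-hand side of \eqref{est} is at most
\[
2\int_M\varphi\,\diver\big(E(\nabla f)\big)=-2\int_M\langle E(\nabla f),\nabla\varphi\rangle\leq\frac1r\int_{A_r}R\,|\nabla f| ,
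\]
and \eqref{grad} gives the claim.
\end{proof}

\section{Expanding case: proof of Theorems \ref{exp} and \ref{exp3}}\label{SecExp}

\subsection{The $n$-dimensional case}
Since $R\in L^1(M)$, the right-hand side of \eqref{est} tends to zero as $r\to+\infty$. As $(n-2)|\lambda|>0$, we get $R\equiv0$. The sectional curvature is nonnegative, so $g$ is flat.

On the universal cover $\erre^n$, the lift of $f$ has Hessian $\lambda g$, so it equals $\frac\lambda2|x-x_0|^2$ up to a constant. Deck transformations preserve this function, so they fix $x_0$ and are trivial. This proves Theorem \ref{exp}.\qed

\subsection{The $3$-dimensional case}
We prove Theorem \ref{exp3} under the weaker assumption
\begin{equation}\label{weak}
\liminf_{r\to+\infty}\,\frac1r\int_{A_r}R=0 .
\end{equation}
Rescale $g$ so that $\lambda=-\frac12$, and add a constant to $f$ so that $c_0=0$. Then $u=-f$ satisfies
\[
\nabla^2u=\Ric+\tfrac12g\geq\tfrac12g,\qquad |\nabla u|^2=u-R .
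\]
Integrating the first relation along a minimizing geodesic gives
\[
u(y)\geq u(x)-|\nabla u(x)|\,d(x,y)+\tfrac14d(x,y)^2\qquad\text{for all }x,y\in M .
\]
Thus $u$ is proper and has a single critical point $p$, which is a nondegenerate minimum, and $u(p)=R(p)\geq0$. Taking $x=p$ gives $u\geq\frac14d(p,\cdot)^2$. Taking $y=p$ gives $u(p)\geq u(x)-|\nabla u(x)|^2=R(x)$, so $R$ is bounded.

Set $\rho=2\sqrt u$. Away from $p$ we have $|\nabla\rho|^2=1-R/u\leq1$. Hence $d(p,\cdot)\leq\rho\leq d(p,\cdot)+\rho(p)$, and so $|\rho-d(o,\cdot)|\leq b$ for some constant $b$. By the Morse lemma and the gradient flow of $u$, the level sets $S_s=\{\rho=s\}$ with $s>\rho(p)$ are $2$-spheres.

The second fundamental form of $S_s$ is the restriction of $(\Ric+\frac12g)/|\nabla u|$. Since $0\leq\Ric\leq Rg$ and $4|\nabla u|^2=s^2-4R$ on $S_s$, the principal curvatures lie between $0$ and $(1+2R)/\sqrt{s^2-4R}$. If $\nu$ is the unit normal, the ambient sectional curvature of the tangent plane is $\frac12R-\Ric(\nu,\nu)\leq\frac12R$. By the Gauss equation, the curvature $K$ of $S_s$ satisfies, for all large $s$,
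\[
K\leq\frac R2+\frac{(1+2R)^2}{s^2-4R}\leq\frac R2+\frac{(1+2R)^2(1+8R)}{s^2}\leq\frac1{s^2}+CR .
\]
Here we took $s^2\geq\max\{1,8\sup R\}$, and $C$ depends only on $\sup R$. The Gauss--Bonnet theorem now gives
\[
4\pi s^2\leq\int_{S_s}\big(1+Cs^2R\big).
\]
For large $r$ we integrate this over $s\in(r+b,2r-b)$. The corresponding level sets lie in $A_r$ and $|\nabla\rho|\leq1$, so the coarea formula yields
\begin{equation}\label{gb}
\frac{4\pi}3\big[(2r-b)^3-(r+b)^3\big]\leq\Vol(A_r)+4Cr^2\int_{A_r}R .
\end{equation}
By the Bishop--Gromov theorem, $\Vol(B_r)/(\frac{4\pi}3r^3)$ converges to some $\theta\leq1$, and $\theta=1$ only if $M$ is isometric to $\erre^3$. Divide \eqref{gb} by $\frac{4\pi}3r^3$ and let $r\to+\infty$ along a sequence realizing \eqref{weak}. We obtain $7\leq7\theta$. Hence $M=\erre^3$ and $\nabla^2f=\lambda g$, which proves Theorem \ref{exp3}.\qed

\begin{rem}\label{rate}
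Consider an expander of dimension $n\geq3$ with nonnegative sectional curvature, and let $F(r)=\int_{B_r}R$. In the proof of Proposition \ref{prop}, let $\varphi$ decrease from $1$ to $0$ between the radii $r$ and $r+\varepsilon$, and send $\varepsilon\to0$. This gives
\[
(n-2)|\lambda|F(r)\leq(|\lambda|r+c)F'(r)\qquad\text{for almost every }r .
\]
Since $F$ is nondecreasing, either $R\equiv0$ or $F(r)\geq\delta r^{n-2}$ for some $\delta>0$ and all large $r$. So Theorem \ref{exp} holds when $\liminf r^{2-n}F(r)=0$. The same is true of Theorem \ref{exp3}, since for $n=3$ this condition implies \eqref{weak}. The exponent cannot be improved: the positively curved rotationally symmetric expanders \cite{Bryant,Chodosh} have quadratic curvature decay, and so $F(r)=O(r^{n-2})$.
\end{rem}

\section{Steady case: proof of Theorems \ref{steady} and \ref{steady3}}\label{SecSteady}

\subsection{The $n$-dimensional case}
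Now $\lambda=0$. By \eqref{decay}, the right-hand side of \eqref{est} tends to zero along a sequence of radii going to infinity. In view of \eqref{sign}, every eigenvalue of $\Ric$ equals $0$ or $R/2$.

By \eqref{ham} and \eqref{grad} we have $|\nabla R|\leq cR$. By Gronwall's inequality along geodesics, either $R\equiv0$ or $R>0$ everywhere. In the first case $g$ is flat and we are done. In the second case
\[
P=\frac2R\Ric
\]
is a smooth field of orthogonal projections. Its trace is $2$, so its rank is $2$.

We claim that $\ker P$ is parallel. Let $V$ be a local section of $\ker P$ and let $X$ be any vector field. By Lemma \ref{alg}(ii), $\Rm(X,V,\cdot,\cdot)=0$. Since $\nabla^2f=-\Ric$, the Ricci identity for $\nabla f$ then reads
\[
(\nabla_V\Ric)X=(\nabla_X\Ric)V .
\]
Because $V(R)=2\Ric(\nabla f,V)=0$, the left-hand side is $\frac R2(\nabla_VP)X$. Because $\Ric(V)=0$, the right-hand side is $-\frac R2P(\nabla_XV)$. So the symmetric endomorphism $L=\nabla_VP$ satisfies
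\[
LX=-P(\nabla_XV).
\]
In particular $PL=L$, and taking adjoints gives $LP=L$. Differentiating $P=P^2$ in the direction $V$ we find
\[
L=LP+PL=2L .
\]
Hence $L=0$, that is $P(\nabla_XV)=0$, and the claim follows.

By the de Rham decomposition theorem, the universal cover of $M$ is a product $N^{n-2}\times S^{\,}$ of complete simply connected manifolds, where $TN=\ker P$ and $S$ is a surface. By Lemma \ref{alg}(ii) the factor $N$ is flat, so $N=\erre^{n-2}$. The slices $\{x\}\times S$ are totally geodesic, and their Ricci tensor is the restriction of $\Ric$. Restricting \eqref{sol} to a slice shows that $S$ is a complete gradient steady soliton of curvature $R/2>0$. It is therefore the cigar \cite{HamSurf,BM}. This proves Theorem \ref{steady}.\qed

\subsection{The $3$-dimensional case}
On a complete gradient soliton the vector field $\nabla f$ is complete \cite{Zhang}, so a steady soliton generates a complete ancient Ricci flow. By a theorem of B.-L. Chen \cite{Chen}, which is used in the same way in \cite{CMM}, every complete three dimensional ancient Ricci flow has nonnegative sectional curvature. Thus Theorem \ref{steady3} is a special case of Theorem \ref{steady}.\qed

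\subsection{Proof of Corollary \ref{vol}}
The sectional curvature is nonnegative, by assumption or by Chen's theorem. The trace of \eqref{sol} is $R=-\Delta f$. With $\varphi$ as in the proof of Proposition \ref{prop},
\[
\frac1r\int_{B_r}R\leq\frac1r\int_M\varphi R=\frac1r\int_M\langle\nabla\varphi,\nabla f\rangle\leq\frac{c\Vol(B_{2r})}{r^2}\longrightarrow0 .
\]
Hence \eqref{decay} holds and Theorem \ref{steady} applies.\qed

\section{Appendix}

Our convention is that $\Rm(X,Y,X,Y)$ is the sectional curvature of the plane spanned by an orthonormal pair $X,Y$.

\begin{lemma}\label{alg}
At a point where the sectional curvature is nonnegative:
\begin{itemize}
\item[(i)] $0\leq\Ric\leq\frac12Rg$;
\item[(ii)] if $\Ric(V,V)=0$, then $\Rm(V,\cdot,\cdot,\cdot)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Complete a unit vector $e_1$ to an orthonormal basis. Both
\[
\Ric(e_1,e_1)=\sum_{j>1}\Rm(e_1,e_j,e_1,e_j)\qquad\text{and}\qquad R-2\Ric(e_1,e_1)=\sum_{j,k>1}\Rm(e_j,e_k,e_j,e_k)
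\]
are sums of nonnegative terms.

(ii) For a unit vector $X$, the symmetric bilinear form $\Rm(\cdot,X,\cdot,X)$ is positive semidefinite, and $0\leq\Rm(V,X,V,X)\leq\Ric(V,V)=0$. So $V$ lies in its kernel: $\Rm(V,X,Y,X)=0$ for all $X,Y$. The trilinear form $T(X,Y,Z)=\Rm(V,X,Y,Z)$ is therefore skew in $X,Z$ as well as in $Y,Z$, hence alternating. The first Bianchi identity gives $3T=0$.
\end{proof}

\end{document}
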